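# A sharp criterion for Bernoulli and tail-dependence compatibility under weak residual correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recognizing Bernoulli-compatible and tail-dependence matrices is NP-complete. We give a dimension-free sufficient condition which amounts to one matrix inversion and whose threshold is best possible. Take any Bernoulli mixture model with conditional probabilities bounded away from 0 and 1. We show that its diagonal residual covariance can be replaced by any positive definite matrix $\Gamma$ with the same diagonal, provided that $(\Gamma^{-1})_{ii}-1/\Gamma_{ii}\le 4-\varepsilon$ for all $i$ and that the off-diagonal part of each row is small in Euclidean norm. The constant 4 cannot be increased. The result follows from a theorem for general bounded margins, with threshold $4/h^2$, where $h$ is the largest gap in the support. In particular, a sufficiently weak correlation matrix is a Kendall's tau matrix if its variance inflation factors stay below 2, and a Spearman's rho matrix if they stay bounded.

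*Keywords:* Bernoulli random vectors, tail dependence, compatibility, rank correlation, variance inflation factor, Gram–Schmidt walk.

## 1. Introduction

Suppose that $d$ fair coins $X_1,\dots,X_d\in\{-1,1\}$ are to have a common negative correlation. Positive semidefiniteness only requires that $\operatorname{Var}(X_1+\dots+X_d)\ge0$. If $d$ is odd, the sum never vanishes, so its variance must be at least 1. Hence there are correlation matrices with arbitrarily small off-diagonal entries which belong to no binary vector. This parity effect is the source of the hypermetric inequalities; see Deza and Laurent [5]. It leads to the following question.

> *How close to singular may a weak correlation matrix be if it is to be compatible with given margins, whatever its dimension and its eigenvectors?*

Let $\mathcal B_d$ be the set of *Bernoulli-compatible matrices* $\mathbb E[\mathbf X\mathbf X^\top]$ with $\mathbf X\in\{0,1\}^d$. Let $\mathcal T_d$ be the set of $d\times d$ matrices of pairwise tail-dependence coefficients. Embrechts, Hofert and Wang [7], Theorem 3.3, proved that $\mathcal T_d$ consists of the positive multiples of elements of $\mathcal B_d$ which have unit diagonal; see also Fiebig et al. [9]. They asked how membership can be decided, and raised the same problem for rank correlations.

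Both membership problems are NP-complete; see Pitowsky [18] and Janßen et al. [13]. Kendall's tau matrices are the correlation matrices of fair coins; see McNeil et al. [17]. Every correlation matrix is a Spearman's rho matrix if and only if $d\le9$; see Devroye and Letac [4] and Wang and Zhang [19]. In high dimensions one therefore needs sufficient conditions that can be checked.

The usual ones are diagonal dominance ([7], Corollary 3.5), low-density conditions on absolutely summable correlations (Koralov [14], Kuna et al. [15]), and the thresholding of Gaussian vectors (Emrich and Piedmonte [8]). For weakly correlated fair coins, the last method fails once an eigenvalue drops below about $1-2/\pi$; see Remark 4.1. Parity, in contrast, only interferes at eigenvalues of order $1/d$.

The closest earlier work is that of Harshaw et al. [11], based on the Gram–Schmidt walk of Bansal et al. [3]. It gives binary vectors whose covariance is *bounded above* by a given matrix, but it does not prescribe the covariance. Recently, Hansen [10] showed that a uniformly drawn correlation matrix is a Kendall's tau matrix with probability tending to one. That result concerns typical matrices rather than a given one.

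We show that, for weak correlations, a single threshold is sufficient, and that it is the one dictated by the parity example. For fair coins the result reads as follows. For every $\varepsilon>0$ there is $\rho>0$ such that, in every dimension, a positive definite correlation matrix $R$ is compatible as soon as
$$\sum_{j\ne i}R_{ij}^2\le\rho\qquad\text{and}\qquad (R^{-1})_{ii}\le2-\varepsilon,\qquad i=1,\dots,d.$$
The second condition says that linear regression on the other variables explains less than half of the variance of each variable. The smallest eigenvalue may be of order $1/d$, and the largest may be arbitrarily large. In the general result, only the correlation left after conditioning on a common factor has to be weak, so the variables themselves may be strongly dependent.

Section 2 develops the tools. The main result is Theorem 3.3 in Section 3. In Section 4 we apply it to Bernoulli, tail-dependence and rank-correlation matrices and to stationary fields, and we prove sharpness. Section 5 discusses what remains open.

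We write $A\preceq B$ if $B-A$ is positive semidefinite, $A\circ B$ for the Hadamard product, and $\|\cdot\|$ for the Euclidean and operator norms. Functions of symmetric matrices act on their eigenvalues. For $A\subseteq\{1,\dots,d\}$, $\mathbb R^A$ is the space of vectors vanishing outside $A$, and $I_A$ is the orthogonal projection onto it. For positive definite $Q$, we put $\|\mathbf z\|_Q^2=\mathbf z^\top Q\mathbf z$, with associated distance $\operatorname{dist}_Q$.

## 2. Random vectors with controlled covariance

In this section, $Q$ is a positive definite $d\times d$ matrix. We denote by $K_A$ the inverse of its principal submatrix on $A$, extended by zeros. For $\mathbf u\in\mathbb R^d$,
$$\mathbf u^\top K_A\mathbf u=\max_{\mathbf y\in\mathbb R^A}\bigl(2\mathbf u^\top\mathbf y-\|\mathbf y\|_Q^2\bigr)=\mathbf u^\top Q^{-1}\mathbf u-\operatorname{dist}_Q(Q^{-1}\mathbf u,\mathbb R^A)^2.\tag{2.1}$$
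Hence $K_A$ increases with $A$, $K_A\preceq Q^{-1}$, and $(K_A)_{ii}\ge1/Q_{ii}$ for $i\in A$. If $Q\succeq\gamma I$, then $K_A\preceq I_A/\gamma$.

### 2.1. Rounding

The first proposition is the covariance bound of Harshaw et al. [11] for the walk of [3]. Its constant determines our threshold, so we include a short proof.

**Proposition 2.1 (Gram–Schmidt rounding).** *Let $y_i\in[\alpha_i,\beta_i]$ and $Q_{ii}(\beta_i-\alpha_i)^2\le4$ for all $i$. Put $A=\{i:\alpha_i<y_i<\beta_i\}$. There is a random vector $\mathbf X$ with $X_i\in\{\alpha_i,\beta_i\}$, $\mathbb E[\mathbf X]=\mathbf y$ and $\operatorname{Cov}(\mathbf X)\preceq K_A$.*

*Proof.* Discard the coordinates outside $A$ and rescale, so that all intervals are $[-1,1]$ and $Q_{ii}\le1$. The case $A=\varnothing$ is trivial. We show by induction on $|A|$ that, for any chosen $p\in A$, one can achieve the stronger bound
$$\operatorname{Cov}(\mathbf X)\preceq\Psi(y_p),\qquad\text{where }\Psi(t)=t^2K_{A\setminus\{p\}}+(1-t^2)K_A.$$
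Let $\mathbf g$ minimize $\|\mathbf g\|_Q$ among the vectors in $\mathbb R^A$ with $g_p=1$. Then $\|\mathbf g\|_Q^2\le Q_{pp}\le1$, and block inversion gives
$$K_A-K_{A\setminus\{p\}}=\mathbf g\mathbf g^\top/\|\mathbf g\|_Q^2\succeq\mathbf g\mathbf g^\top.$$
Move to $\mathbf y'=\mathbf y+\xi\mathbf g$, where $\xi$ is centered and takes the two extreme values for which $\mathbf y'$ lies in the cube. The set $A'$ of interior coordinates of $\mathbf y'$ is a proper subset of $A$.

Given $\mathbf y'$, induction and monotonicity give a rounding with covariance at most $\Psi(y_p')$. Indeed, if $p\in A'$ we keep the same $p$. Otherwise we use $K_{A'}\preceq K_{A\setminus\{p\}}=\Psi(\pm1)$. Since $\mathbb E[(y_p')^2]=y_p^2+\mathbb E[\xi^2]$,
$$\operatorname{Cov}(\mathbf X)\preceq\mathbb E[\xi^2]\,\mathbf g\mathbf g^\top+\Psi(y_p)-\mathbb E[\xi^2]\,(K_A-K_{A\setminus\{p\}})\preceq\Psi(y_p).\qquad\square$$

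Working one binary digit at a time, a familiar device in discrepancy theory (see, e.g., [16]), we obtain arbitrary bounded margins.

**Corollary 2.2.** *Let each of the distributions $G_1,\dots,G_d$ be supported by an interval of length $l>0$, and let $Q_{ii}\le q$ for all $i$. There is a random vector with these margins and covariance at most $(ql^2/3)Q^{-1}$.*

*Proof.* At stage $k\ge0$, coordinate $i$ holds a dyadic subinterval of length $l2^{-k}$ and sits at the conditional mean of $G_i$ on it. If one half of the subinterval has no mass, the coordinate passes to the other half without moving. The remaining coordinates are rounded to the conditional means on their two halves, by Proposition 2.1 with the matrix $4^{k+1}Q/(ql^2)$.

A distribution on two given points is determined by its mean, so each half is selected with its conditional probability under $G_i$. The resulting bounded martingale thus converges to a vector with margins $G_i$. Its increments have covariances at most $ql^24^{-k-1}Q^{-1}$, and we sum over $k\ge0$. $\square$

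### 2.2. Stopped Brownian motions

Brownian motions whose coordinates freeze one by one are a standard tool in randomized rounding; see, for example, [1] and [2]. We use the following version.

**Definition 2.1 ($Q$-walk).** Suppose that each coordinate has a stopping rule, given by finitely many successive hitting times of its own path. Let $A_t$ be the set of coordinates which have not stopped by time $t$. The *$Q$-walk* is the process
$$d\mathbf x(t)=K_{A_t}^{1/2}\,d\mathbf W(t),$$
where $\mathbf W$ is a standard Brownian motion in $\mathbb R^d$.

The coefficient changes at most $d$ times, so the walk can be constructed piece by piece. Upper bounds on its covariance follow from $K_A\preceq Q^{-1}$. By (2.1), lower bounds require approximating a given vector from $\mathbb R^{A_t}$. The next proposition does this with an error that depends on the diagonal of $Q$ but not on $\|Q\|$.

**Proposition 2.3.** *Let $\mathbf x$ be a $Q$-walk with a deterministic starting point. Let $T>0$, and let $Q_{jj}\le q$ and $(Q^{-1})_{jj}\le a$ for all $j$. Suppose that $x_j$ starts inside a compact interval $J_j$ and does not stop before the time $\sigma_j$ at which it reaches an endpoint of $J_j$. Let $f_j$ be smooth functions on $J_j\times[0,T]$ such that:*

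(i) *$f_j(x_j(0),0)=1$, and $f_j\le0$ at the endpoints of $J_j$ for all $t\le T$;*

(ii) *$\partial_tf_j+\frac s2\,\partial_x^2f_j\ge0$ for all $s\in[0,a]$;*

(iii) *$\mathbb E\int_0^{T\wedge\sigma_j}\partial_xf_j(x_j(t),t)^2\,dt\le\kappa$.*

*Then, for all $t\le T$ and $\mathbf z\in\mathbb R^d$,*
$$\mathbb E\bigl[\operatorname{dist}_Q(\mathbf z,\mathbb R^{A_t})^2\bigr]\le\kappa q\,\|Q^{-1}\|\,\|\mathbf z\|^2.$$

*Proof.* By Itô's formula and (ii), the martingale $1+\int_0^{t\wedge\sigma_j}\partial_xf_j\,dx_j$ is at most $f_j(x_j(t\wedge\sigma_j),t\wedge\sigma_j)$. Let $w_j$ be this martingale stopped at its first zero. Then $\mathbb E[w_j(t)]=1$. If $j\notin A_t$, then $\sigma_j\le t$, and hence $w_j(t)=0$ by (i). Therefore $\mathbf w(t)\circ\mathbf z\in\mathbb R^{A_t}$.

Write $d\mathbf w=D_s\,d\mathbf x$ with $D_s$ diagonal. By (iii),
$$\operatorname{Cov}(\mathbf w(t))=\mathbb E\int_0^tD_sK_{A_s}D_s\,ds\preceq\|Q^{-1}\|\,\mathbb E\int_0^tD_s^2\,ds\preceq\kappa\|Q^{-1}\|I.$$
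The matrix $Q\circ\mathbf z\mathbf z^\top$ is positive semidefinite and has trace at most $q\|\mathbf z\|^2$. Hence
$$\mathbb E\,\|\mathbf z-\mathbf w(t)\circ\mathbf z\|_Q^2=\operatorname{tr}\bigl((Q\circ\mathbf z\mathbf z^\top)\operatorname{Cov}(\mathbf w(t))\bigr)\le\kappa q\,\|Q^{-1}\|\,\|\mathbf z\|^2.\qquad\square$$

### 2.3. Bounded vectors with almost prescribed covariance

Clipping a Gaussian vector adds noise in all directions, which destroys small eigenvalues. The $Q$-walk makes only a small *relative* error.

**Proposition 2.4.** *Let $\Sigma$ be positive definite, with $\Sigma_{ii}\le a$ and $(\Sigma^{-1})_{ii}\le q$ for all $i$. Let $r\ge3\sqrt a$. There is a centered random vector $\mathbf Y\in[-r,r]^d$ such that*
$$(1-\delta)\Sigma\preceq\operatorname{Cov}(\mathbf Y)\preceq\Sigma,\qquad\text{where }\delta=2q\|\Sigma\|^2(r/a)^2e^{-r^2/(3a)}.$$

*Proof.* Take $Q=\Sigma^{-1}$. Start the $Q$-walk at $\mathbf 0$, stop each coordinate at $\pm r$, and put $\mathbf Y=\mathbf x(1)$. Then $\operatorname{Cov}(\mathbf Y)=\int_0^1\mathbb E[K_{A_t}]\,dt\preceq\Sigma$.

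For the lower bound, let $\omega=r/(3a)$ and
$$f(x,t)=1-e^{\omega^2a(1-t)/2}\,\frac{\cosh(\omega x)}{\cosh(\omega r)}.$$
We have $f(0,0)\ge1-2e^{-5r^2/(18a)}\ge1/2$. The functions $f_j=f/f(0,0)$ satisfy (i) and (ii) of Proposition 2.3 with $T=1$. The quadratic variation of $x_j$ on $[0,1]$ is at most $a$, so $\mathbb E[\cosh(2\omega x_j(t))]\le e^{2\omega^2a}$. Thus (iii) holds with
$$\kappa=16\,\omega^2e^{3\omega^2a-2\omega r}\le2(r/a)^2e^{-r^2/(3a)}.$$
By (2.1) and Proposition 2.3 with $\mathbf z=\Sigma\mathbf u$,
$$\mathbf u^\top(\Sigma-\mathbb E[K_{A_t}])\mathbf u\le\kappa q\|\Sigma\|\,\|\Sigma\mathbf u\|^2\le\delta\,\mathbf u^\top\Sigma\mathbf u.$$
Integrating over $t\in[0,1]$ completes the proof. $\square$

## 3. Compatibility under weak correlation

### 3.1. Weak correlation and variance inflation

**Definition 3.1 (Row weight, excess inflation).** For a correlation matrix $R$, the *row weights* are $s_i(R)=\sum_{j\ne i}R_{ij}^2$. If $R$ is positive definite, the *excess inflations* are $v_i(R)=(R^{-1})_{ii}-1$.

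The number $1+v_i$ is the variance inflation factor of regression analysis. We split off the large eigenvalues by writing
$$R=\bar R+S,\qquad\bar R=\min\{R,2\},\qquad S=(R-2I)_+.$$

**Proposition 3.1.** *Let $R$ be a positive definite correlation matrix and $\tau\in(0,1)$. Let $P$ be the spectral projection of $R$ for the eigenvalues below $1-\tau$. Then:*

(i) *$s_i=[(R-I)^2]_{ii}$ and $v_i=[(R-I)^2R^{-1}]_{ii}\ge0$.*

(ii) *$P_{ii}\le s_i/\tau^2$ and $(PR^{-1})_{ii}\le v_i+2P_{ii}$.*

(iii) *$1-s_i\le\bar R_{ii}\le1$ and $(\bar R^{-1})_{ii}\le v_i+2$.*

*Proof.* Part (i) follows from $R_{ii}=1$. For (ii), note that $\tau^2\le(\lambda-1)^2$ and $1/\lambda\le(\lambda-1)^2/\lambda+2$ for $0<\lambda<1-\tau$. For (iii), use $(\lambda-2)_+\le(\lambda-1)^2$ and $1/\min\{\lambda,2\}\le1/\lambda+1$. $\square$

When the row weights are small, $S$ can be almost realized by a vector with small coordinates, however large $\|S\|$ is.

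**Proposition 3.2.** *For all $V,r,\zeta>0$ there is $\rho>0$ with the following property. Let $R$ be a positive definite correlation matrix with $s_i\le\rho$ and $(\bar R^{-1})_{ii}\le V$ for all $i$, and let $c\in[1,2]$. Then some centered $\mathbf Y\in[-r,r]^d$ satisfies*
$$-\zeta\bar R\preceq\operatorname{Cov}(\mathbf Y)-cS\preceq\zeta\bar R.$$

*Proof.* Write $S=\sum_{k\ge1}S_k$, where $S_k$ belongs to the eigenvalues of $R$ in $(2^k,2^{k+1}]$. On this interval $\lambda-2\le2^{1-k}(\lambda-1)^2$. Hence $(S_k)_{ii}\le2/n_k$, where $n_k=2^k/\rho$. For $\rho\le1$, the matrix $\Sigma_k=cS_k+\bar R/n_k$ satisfies
$$(\Sigma_k)_{ii}\le5/n_k,\qquad(\Sigma_k^{-1})_{ii}\le Vn_k,\qquad\Sigma_k\preceq4n_k\bar R\preceq8n_kI.$$
For small $\rho$, Proposition 2.4 applies to each $\Sigma_k$ with radius $r_k=n_k^{-1/4}$. It gives a vector $\mathbf Y_k$ with relative error $\delta_k\le6Vn_k^{9/2}e^{-\sqrt{n_k}/15}$. Thus
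$$\pm(\operatorname{Cov}(\mathbf Y_k)-cS_k)\preceq(1/n_k+4n_k\delta_k)\bar R.$$
Take the $\mathbf Y_k$ independent and let $\mathbf Y$ be their sum. Both $\sum_kr_k$ and $\sum_k(1/n_k+4n_k\delta_k)$ tend to 0 as $\rho\to0$. $\square$

### 3.2. The compatibility criterion

**Definition 3.2 (Gap, regular family).** The *gap* of a distribution $F$ with bounded support is the largest length of a bounded component of $\mathbb R\setminus\operatorname{supp}F$. It is 0 if the support is an interval. A family $\mathcal F$ of centered distributions is *regular* if:

(a) there is $M\ge1$ such that every $F\in\mathcal F$ is supported by $[-M,M]$ and satisfies $\int|x|\,dF\ge1/M$;

(b) for every $\eta>0$, the number $\mu(\eta)=\inf\{F((x-\eta,x+\eta)):F\in\mathcal F,\ x\in\operatorname{supp}F\}$ is positive.

By compactness of the supports, every finite family of bounded, centered, nondegenerate distributions is regular. To cover factor models, we allow the margins to depend on a common factor $Z$. A constant $Z$ gives the ordinary problem with fixed margins.

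**Question 1.** *Given the conditional margins of a random vector, which residual correlation matrices can it have?*

**Theorem 3.3 (Compatibility criterion).** *Let $\mathcal F$ be regular and $\varepsilon>0$. There is $\rho=\rho(\mathcal F,\varepsilon)>0$ such that the following holds for every $d$.*

*Let $Z$ take finitely many values, and let $F_i^z\in\mathcal F$ satisfy $\mathbb E[\operatorname{Var}(F_i^Z)]=1$ for $i=1,\dots,d$. Let $h_i$ be the largest gap of the distributions $F_i^z$. Suppose that the positive definite correlation matrix $R$ satisfies*
$$s_i(R)\le\rho\qquad\text{and}\qquad(h_i^2+\varepsilon)\,v_i(R)\le4,\qquad i=1,\dots,d.\tag{3.1}$$
*Then there is a random vector $\mathbf X$ such that $X_i$ has conditional distribution $F_i^z$ given $Z=z$, and $\operatorname{Cov}(\mathbf X)=R$.*

The construction starts from a small vector whose covariance we can choose. A $Q$-walk then fixes most coordinates, while hardly moving in the directions in which $R$ is small. The few remaining coordinates are rounded by Proposition 2.1, and this is the only step which uses the constant 4. The walk and the rounding together use strictly less covariance than $R$ allows in every direction, so the starting vector can be adjusted to supply the difference.

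*Proof.* Let $\mathcal K$ be the set of covariance matrices of vectors with the required conditional margins. All these vectors are centered and bounded by $M$, so $\mathcal K$ is convex and compact. Its elements have unit diagonal.

*Step 0: Constants.* Put $V=4/\varepsilon+2$ and $r=1/(16M)$. By Proposition 3.1(iii), $(\bar R^{-1})_{ii}\le V$. We choose the following constants in order. They depend only on $\mathcal F$ and $\varepsilon$.

1. On the compact set $\{(h,v):0\le h\le2M,\ v\ge0,\ (h^2+\varepsilon)v\le4\}$ we have $h^2v<4$. Choose $\gamma\in(0,1)$ such that, on this set,
$$\bigl(\gamma+(1+\gamma)(v+\gamma)\bigr)(h+\gamma)^2\le4.\tag{3.2}$$
2. Choose $0<a\le\min\{\gamma/4,r^2/9\}$ such that $\delta_0:=128Vr^2a^{-3}e^{-r^2/(3a)}\le a/100$.
3. Choose $0<\eta\le\min\{\gamma/8,1/(8M)\}$ such that $16\eta^2V/3\le a/50$. Put $\mu=\mu(\eta)$.
4. Choose $T$ so large that $(1+2/\gamma)/(\gamma T)\le a/8$ and that $\theta:=2M^2/(T\mu)$ satisfies $2M^2V\theta\le a/50$.
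5. Choose $L$ such that $(1+8/a)T/L\le\gamma/8$.

Finally, $\rho$ is taken small in terms of all of these.

Let $P$ be the projection of Proposition 3.1 with $\tau=a/8$. Put $P^\perp=I-P$, $H=PR^{-1}$ and $\ell=64\rho/a^2$. For small $\rho$,
$$P_{ii}\le\ell\qquad\text{and}\qquad H_{ii}\le v_i+\gamma\le V.\tag{3.3}$$
Consider the bounded set of symmetric matrices
$$\mathcal S=\bigl\{\Sigma:\ \Sigma_{ii}=a\bar R_{ii}\text{ for all }i,\ \ \tfrac a4\bar R\preceq\Sigma\preceq2\bar R\bigr\},$$
which contains $a\bar R$. We shall prove that
$$\text{for every }\Sigma\in\mathcal S\text{ there is }C\in\mathcal K\text{ with }\Sigma+R-C\in\mathcal S.\tag{3.4}$$
This implies the theorem. Indeed, iterating (3.4) gives $C_k\in\mathcal K$ and $\Sigma_{k+1}=\Sigma_k+R-C_k\in\mathcal S$. The averages
$$\frac1n\sum_{k=1}^nC_k=R+\frac{\Sigma_1-\Sigma_{n+1}}n$$
lie in $\mathcal K$ and converge to $R$.

For the rest of the proof, fix $\Sigma\in\mathcal S$.

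*Step 1: Discretizing the margins.* For $F=F_i^z$, choose a maximal $2\eta$-separated subset of its support. Assign each point of the support to the nearest chosen point, breaking ties to the left. This gives finitely many ordered cells, each of diameter at most $4\eta$ and of mass at least $\mu$.

Let $\hat F=\hat F_i^z$ be obtained by moving the mass of each cell to its barycenter. Then $\hat F$ is centered and $\operatorname{Var}(\hat F)\le\operatorname{Var}(F)$. Adjacent atoms of $\hat F$ are at distance at most $h_i+8\eta\le h_i+\gamma$. Moreover, $\int|x|\,d\hat F\ge1/M-4\eta\ge1/(2M)$. Hence the conditional means $m_-$ and $m_+$ of $\hat F$ on $(-\infty,0]$ and $(0,\infty)$ satisfy
$$-M\le m_-\le-4r,\qquad4r\le m_+\le M.\tag{3.5}$$

*Step 2: The starting vector.* We have $\Sigma_{ii}\le a$, $(\Sigma^{-1})_{ii}\le4V/a$ and $\|\Sigma\|\le4$. Propositions 2.4 and 3.2 give centered vectors $\mathbf Y_0,\mathbf Y_1\in[-r,r]^d$ with
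$$(1-\delta_0)\Sigma\preceq\operatorname{Cov}(\mathbf Y_0)\preceq\Sigma,\qquad\pm\Bigl(\operatorname{Cov}(\mathbf Y_1)-\frac S{1-\theta}\Bigr)\preceq\frac a{50}\bar R.\tag{3.6}$$
Take $Z,\mathbf Y_0,\mathbf Y_1$ independent and put $\mathbf Y=\mathbf Y_0+\mathbf Y_1$. Then $|Y_i|\le2r$ and $\mathbb E[Y_i^2]\ge(1-\delta_0)(1-\rho)a$.

*Step 3: The walk.* Let $Q=I+LH$. Given $Z=z$, run the $Q$-walk from $\mathbf Y$ with the following rule, which is that of Dubins [6].

Coordinate $i$ first runs until it hits $m_-$ or $m_+$. Its target $\hat F_i^z$ is then conditioned on the corresponding half-line, so that the coordinate sits at the mean of its new target. If the target is a point mass, the coordinate stops. Otherwise the target is split at its mean, the coordinate runs until it hits one of the two conditional means, and so on.

A running coordinate accumulates quadratic variation at rate at least $1/Q_{ii}$. Thus every coordinate eventually stops, at an atom. By optional stopping and $\mathbb E[Y_i\mid Z]=0$, each split has the correct probabilities. So $x_i(\infty)$ has distribution $\hat F_i^z$ given $Z=z$.

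We use the walk only up to time $T$. Let
$$\Phi_1=\operatorname{Cov}(\mathbf x(T)-\mathbf Y)=\mathbb E\int_0^TK_{A_t}\,dt.$$

We first show that running coordinates move at almost unit speed. Condition on $Z$ and $\mathbf Y$. Apply Proposition 2.3 with $J_j=[m_-,m_+]$, of length $l$, and
$$f_j(x,t)=e^{\pi^2t/(2l^2)}\,\frac{\sin(\pi(x-m_-)/l)}{\sin(\pi(Y_j-m_-)/l)}.$$
Here $Q^{-1}\preceq I$, and $Q_{jj}\le q:=1+LV$. Conditions (i) and (ii) hold, the latter for all $s\in[0,1]$. By (3.5) and $|Y_j|\le2r$, condition (iii) holds with a constant $\kappa$ depending only on $M$ and $T$.

Let $\mathbf b=(I-Q^{-1})\mathbf e_i$. Since $0\preceq I-Q^{-1}\preceq P$, we have $b_i\le\ell$ and $\|\mathbf b\|^2\le\ell$. If $i\in A_t$, then $\mathbf e_i\in\mathbb R^{A_t}$, and (2.1) gives
$$1-(K_{A_t})_{ii}=b_i+\operatorname{dist}_Q(\mathbf b,\mathbb R^{A_t})^2.$$
Let $U_i\le T$ be the length of time in $[0,T]$ for which coordinate $i$ runs. Integrating the last identity and using Proposition 2.3, we obtain
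$$\begin{aligned}\mathbb E[U_i\mid Z]&\le\mathbb E[(x_i(T)-Y_i)^2\mid Z]+T(1+\kappa q)\ell\\&\le\operatorname{Var}(F_i^Z)-\mathbb E[Y_i^2]+T(1+\kappa q)\ell\\&\le\operatorname{Var}(F_i^Z)-7a/8,\end{aligned}$$
where the last line holds for small $\rho$. Since $U_i=T$ on $\{i\in A_T\}$,
$$\mathbb P(i\in A_T)\le1/T,\qquad\mathbb P(i\in A_T\mid Z)\le M^2/T\le\theta\mu.\tag{3.7}$$
Furthermore, the bounds $K_A\preceq I_A$ and $K_A\preceq Q^{-1}$ give, respectively,
$$\Phi_1\preceq(1-7a/8)I,\qquad P\Phi_1P\preceq(T/L)\,PR.\tag{3.8}$$

*Step 4: Rounding.* Each $x_i(T)$ is either an atom of $\hat F_i^Z$ or lies between two adjacent atoms. The second case can occur only if $i\in A_T$. Let $Q'=\gamma I+(1+\gamma)H$. By (3.2) and (3.3),
$$Q'_{ii}(h_i+\gamma)^2\le4.$$
Given the past, we may thus round $\mathbf x(T)$ to adjacent atoms by Proposition 2.1 with the matrix $Q'$. That construction is measurable in its starting point, and it does not move coordinates which are already at atoms.

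Call the result $\mathbf X'$ and put $\Phi_2=\operatorname{Cov}(\mathbf X'-\mathbf x(T))$. The conditional covariance of this increment is at most $I_{A_T}/\gamma$, and also at most $(Q')^{-1}$. By (3.7),
$$\Phi_2\preceq\frac1{\gamma T}\,I,\qquad P\Phi_2P\preceq\frac1{1+\gamma}\,PR.\tag{3.9}$$

For $\Phi\succeq0$ and $t>0$, the Cauchy–Schwarz inequality gives
$$\Phi\preceq(1+t)P^\perp\Phi P^\perp+(1+1/t)P\Phi P.$$
Apply this to $\Phi_1$ with $t=a/8$ and to $\Phi_2$ with $t=2/\gamma$. By (3.8), (3.9) and the choice of $T$ and $L$,
$$\Phi_1\preceq\Bigl(1-\frac{3a}4\Bigr)P^\perp+\frac\gamma8\,PR,\qquad\Phi_2\preceq\frac a8\,P^\perp+\Bigl(1-\frac\gamma4\Bigr)PR.$$
On the range of $P^\perp$ the eigenvalues of $\bar R$ are at least $1-a/8$. On the range of $P$ we have $\bar R=R$. Since $a\le\gamma/4$, it follows that
$$0\preceq\Phi_1+\Phi_2\preceq(1-a/2)\bar R.\tag{3.10}$$
The increments in Steps 3 and 4 are martingale increments. Hence $\mathbb E[\mathbf X'\mid Z]=\mathbf 0$ and
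$$\operatorname{Cov}(\mathbf X')=\operatorname{Cov}(\mathbf Y_0)+\operatorname{Cov}(\mathbf Y_1)+\Phi_1+\Phi_2.$$

*Step 5: Restoring the margins.* Fix $z$ and $i$. Write $\hat F=\hat F_i^z$, and let $F'$ be the distribution of $X_i'$ given $Z=z$. We have $X_i'=x_i(\infty)$ unless $i\in A_T$, and every atom of $\hat F$ has mass at least $\mu$. So (3.7) gives $F'\le(1+\theta)\hat F$ as measures. Therefore
$$G_i^z=\bigl(\hat F-(1-\theta)F'\bigr)/\theta$$
is a centered probability distribution on $[-M,M]$.

Corollary 2.2 with the matrix $\bar R^{-1}$ gives a vector $\mathbf X''$ with conditional margins $G_i^z$ and $\operatorname{Cov}(\mathbf X'')\preceq2M^2V\bar R$. Using an independent coin, let $\hat{\mathbf X}=\mathbf X''$ with probability $\theta$ and $\hat{\mathbf X}=\mathbf X'$ otherwise. The conditional margins of $\hat{\mathbf X}$ are exactly $\hat F_i^z$.

Given $Z$ and $\hat{\mathbf X}$, apply Corollary 2.2 once more with the matrix $\bar R^{-1}$. This time the $i$th margin is $F_i^Z$ conditioned on the cell with barycenter $\hat X_i$. The resulting vector $\mathbf X$ has conditional margins $F_i^z$. It satisfies $\mathbb E[\mathbf X\mid Z,\hat{\mathbf X}]=\hat{\mathbf X}$ and
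$$\Phi_3:=\operatorname{Cov}(\mathbf X-\hat{\mathbf X})\preceq\frac{16\eta^2V}3\bar R\preceq\frac a{50}\bar R.$$

*Step 6: Proof of (3.4).* The matrix $C=\operatorname{Cov}(\mathbf X)$ lies in $\mathcal K$, and
$$C=\Sigma+S+(1-\theta)(\Phi_1+\Phi_2)+E,$$
where
$$E=\bigl[(1-\theta)\operatorname{Cov}(\mathbf Y_0)-\Sigma\bigr]+\bigl[(1-\theta)\operatorname{Cov}(\mathbf Y_1)-S\bigr]+\theta\operatorname{Cov}(\mathbf X'')+\Phi_3.$$
By (3.6), the first term lies between $-2(\delta_0+\theta)\bar R$ and 0, and $2(\delta_0+\theta)\le a/25$. Each of the other three terms lies between $-(a/50)\bar R$ and $(a/50)\bar R$. Thus $\pm E\preceq(a/4)\bar R$.

By (3.10), the matrix
$$\Sigma+R-C=\bar R-(1-\theta)(\Phi_1+\Phi_2)-E$$
lies between $(a/4)\bar R$ and $2\bar R$. It has the same diagonal as $\Sigma$, because $R$ and $C$ both have unit diagonal. It therefore belongs to $\mathcal S$. $\square$

## 4. Classes of compatible matrices

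### 4.1. Bernoulli-compatible and tail-dependence matrices

In a Bernoulli mixture model, the components are conditionally independent given a random vector $\boldsymbol\pi$ of success probabilities. The matrix of second moments is then $\mathbb E[\boldsymbol\pi\boldsymbol\pi^\top]+\Gamma$, where $\Gamma$ is diagonal with entries $\mathbb E[\pi_i(1-\pi_i)]$. We now prescribe the off-diagonal entries of $\Gamma$ as well. The dependence among the $\pi_i$ is unrestricted.

**Theorem 4.1 (Criterion for $\mathcal B_d$ and $\mathcal T_d$).** *For all $p_0\in(0,1/2]$ and $\varepsilon>0$ there is $\rho>0$ such that the following holds for every $d$. Let $\boldsymbol\pi$ be a random vector in $[p_0,1-p_0]^d$. Let $\Gamma$ be positive definite, with $\Gamma_{ii}=\mathbb E[\pi_i(1-\pi_i)]$ and*
$$\sum_{j\ne i}\Gamma_{ij}^2\le\rho,\qquad(\Gamma^{-1})_{ii}-\frac1{\Gamma_{ii}}\le4-\varepsilon,\qquad i=1,\dots,d.\tag{4.1}$$
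*Then:*

(i) *$\mathbb E[\boldsymbol\pi\boldsymbol\pi^\top]+\Gamma\in\mathcal B_d$.*

(ii) *If $\mathbb E[\pi_i]=p$ for all $i$, then $(\mathbb E[\boldsymbol\pi\boldsymbol\pi^\top]+\Gamma)/p\in\mathcal T_d$.*

*Proof.* By Carathéodory's theorem, we may assume that $Z=\boldsymbol\pi$ takes finitely many values, without changing its first two moments. Put $\sigma_i^2=\Gamma_{ii}\in[p_0/2,1/4]$ and $R_{ij}=\Gamma_{ij}/(\sigma_i\sigma_j)$. Let $F_i^{\boldsymbol\pi}$ be the distribution of $(\xi-\pi_i)/\sigma_i$, where $\xi$ is Bernoulli with parameter $\pi_i$.

These distributions belong to a regular family which depends only on $p_0$, and $h_i=1/\sigma_i$. We have $s_i(R)\le4\rho/p_0^2$ and $v_i(R)\le\sigma_i^2(4-\varepsilon)\le1$. Hence $(h_i^2+\varepsilon)v_i\le4$.

For small $\rho$, let $\mathbf X$ be given by Theorem 3.3. The vector with components $\pi_i+\sigma_iX_i$ takes values in $\{0,1\}^d$. Since $\mathbb E[\mathbf X\mid\boldsymbol\pi]=\mathbf 0$, its matrix of second moments is $\mathbb E[\boldsymbol\pi\boldsymbol\pi^\top]+\Gamma$. This proves (i). The diagonal entries of this matrix are $\mathbb E[\pi_i]$, so (ii) follows from the characterization of $\mathcal T_d$ in [7], Theorem 3.3. $\square$

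To test a symmetric matrix $\Lambda$ with unit diagonal, one thus chooses a factor model with common mean $p$ and checks the conditions for $\Gamma=p\Lambda-\mathbb E[\boldsymbol\pi\boldsymbol\pi^\top]$. The diagonal of this $\Gamma$ is automatically the required one.

### 4.2. Rank-correlation matrices

Spearman's rho matrices are the correlation matrices of vectors with uniform margins. The correlation matrices of fair coins are precisely the Kendall's tau matrices [17], and also precisely the Blomqvist's beta matrices (Hofert and Koike [12]).

**Corollary 4.2.** *For every $\varepsilon\in(0,1)$ there is $\rho>0$ such that every positive definite correlation matrix $R$ with $\max_is_i(R)\le\rho$ has the following properties.*

(i) *If $\max_i(R^{-1})_{ii}\le2-\varepsilon$, then $R$ is a Kendall's tau matrix and a Blomqvist's beta matrix.*

(ii) *If $\max_i(R^{-1})_{ii}\le1/\varepsilon$, then $R$ is a Spearman's rho matrix.*

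*Proof.* Apply Theorem 3.3 with constant $Z$. For fair coins $h_i=2$, and $(4+\varepsilon)(1-\varepsilon)\le4$. For uniform margins $h_i=0$. $\square$

**Remark 4.1.** Gaussian copulas cannot produce the nearly singular matrices in (i). If $C$ is the Gaussian correlation matrix, the Kendall's tau matrix has entries $R_{ij}=(2/\pi)\arcsin C_{ij}$. Thus $R$ is a convex combination of the odd Hadamard powers of $C$, with weight $2/\pi$ on $C$ itself. Since $|C_{ij}|\le\pi|R_{ij}|/2$, Gershgorin's theorem bounds each higher power below by $(1-\pi^2\rho/4)I$. Hence $R\succeq(1-2/\pi)(1-\pi^2\rho/4)I$.

An incompatible matrix is often repaired by shrinking it toward the identity. The next result bounds the amount of shrinkage needed. It also covers singular matrices.

**Corollary 4.3 (Shrinkage).** *Let $F$ have bounded support, variance 1 and gap $h$, and let $\varepsilon>0$. There is $\rho>0$ such that, for every correlation matrix $R$ with $s:=\max_is_i(R)\le\rho$, the matrix*
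$$R_t=(1-t)R+tI,\qquad t=(h^2+\varepsilon)s/4,$$
*is the correlation matrix of a vector with margins $F$.*

*Proof.* The case $s=0$ is trivial. Otherwise, take $\rho$ so small that $t\le1$. Then $R_t\succeq tI$ and $s_i(R_t)\le s$. Proposition 3.1(i) gives $v_i(R_t)\le s/t$, so Theorem 3.3 applies to the centered version of $F$. $\square$

### 4.3. Stationary random fields

Because $\rho$ does not depend on $d$, the criterion passes to infinite index sets. The integrals below are taken over the torus $(\mathbb R/\mathbb Z)^n$.

**Corollary 4.4.** *Let $F$, $h$ and $\varepsilon$ be as in Corollary 4.3. There is $\rho>0$ such that, for every $n$, each even function $f\ge0$ with*
$$\int f=1,\qquad\int(f-1)^2\le\rho,\qquad\int\frac1f\le1+\frac4{h^2+\varepsilon}$$
*is the spectral density of a strictly stationary field on $\mathbb Z^n$ with margins $F$.*

*Proof.* Let $R$ be the correlation matrix which $f$ defines on a finite box. Parseval's identity gives $s_i(R)\le\rho$. For a vector $\mathbf u$ with Fourier transform $\hat u$,
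$$u_i^2\le\Bigl(\int|\hat u|\Bigr)^2\le\Bigl(\int\frac1f\Bigr)\,\mathbf u^\top R\mathbf u.$$
So $R$ is positive definite and $(R^{-1})_{ii}\le\int1/f$. Theorem 3.3 realizes $R$ on the box.

Fill the other sites with independent $F$-distributed variables, and move a uniformly chosen site of the box to the origin. Any subsequential weak limit, as all sides of the box tend to infinity, is stationary. It has the required margins and, by boundedness, the required covariances. $\square$

The density may have both zeros and poles. For fair coins, the threshold is $\int1/f=2$.

### 4.4. The parity example revisited

We return to the example of the introduction. It shows that the threshold is exact, also for tail dependence.

**Proposition 4.5 (Sharpness).** *Let $p=1/(2m)$ with $m\in\mathbb N$, and let $c>4$. For all large $d\equiv m\pmod2$, there are positive definite $d\times d$ matrices $\Gamma$ with $\Gamma_{ii}=p(1-p)$ such that, uniformly in $i$ as $d\to\infty$,*
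$$\sum_{j\ne i}\Gamma_{ij}^2\to0,\qquad(\Gamma^{-1})_{ii}-\frac1{\Gamma_{ii}}\to c,$$
*but $p^2\mathbf 1\mathbf 1^\top+\Gamma\notin\mathcal B_d$ and $p\mathbf 1\mathbf 1^\top+\Gamma/p\notin\mathcal T_d$.*

*Proof.* Choose $\mathbf b\in\{-1,1\}^d$ with $\sum_ib_i=m$. Put $\lambda=1/(cp(1-p)d)$ and
$$R=I-\frac{1-\lambda}{d-1}(\mathbf b\mathbf b^\top-I),\qquad\Gamma=p(1-p)R.$$
The matrix $R$ has eigenvalue $\lambda$ on $\mathbf b$ and eigenvalue $1+O(1/d)$ on $\mathbf b^\perp$. Hence $s_i(R)\le1/(d-1)$ and $v_i(R)\to cp(1-p)$, which gives the two limits. Also, $\mathbf b^\top\Gamma\mathbf b=1/c$.

For $\mathbf X\in\{0,1\}^d$, the number $\mathbf b^\top\mathbf X$ is an integer, so $(\mathbf b^\top\mathbf X)^2\ge\mathbf b^\top\mathbf X$. Taking expectations and rescaling, every $\Lambda\in\mathcal T_d$ satisfies $\mathbf b^\top\Lambda\mathbf b\ge m$. For $\Lambda=p\mathbf 1\mathbf 1^\top+\Gamma/p$, however,
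$$\mathbf b^\top\Lambda\mathbf b=\frac m2+\frac{2m}c<m.$$
Thus $\Lambda\notin\mathcal T_d$, and consequently $p\Lambda\notin\mathcal B_d$. $\square$

So the constant 4 cannot be increased in (3.1), or in either part of Theorem 4.1. The case $m=1$ shows the same for the constant 2 in Corollary 4.2(i).

Corollary 4.3 is also asymptotically exact for fair coins, where it gives $t=(1+\varepsilon/4)s$. Indeed, for odd $d$ and common correlation $-1/(d-1)$ we have $s=1/(d-1)$, while parity forces $t\ge1/d$.

## 5. Conclusion and discussion

We have given a dimension-free criterion under which a weak residual correlation matrix is realized exactly, with prescribed bounded margins and on top of a factor model (Theorem 3.3). For Bernoulli and tail-dependence matrices the criterion is (4.1), and its threshold is best possible (Proposition 4.5). In this regime, no obstruction occurs at a smaller excess inflation than the parity of a single sum.

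The criterion is sufficient but not necessary. For example, the singular equicorrelation matrix is compatible with fair coins when $d$ is even. In view of [13] and [18], an efficiently checkable characterization of all compatible matrices cannot be expected.

Some bound on the row weights is needed. The $3\times3$ matrix with common correlation $-0.34$ has variance inflation factors of about $1.54$, yet it violates the parity inequality. The value of $\rho$ which our proof yields is very small, and a numerically useful value remains to be found. We have also not analyzed the running time of the construction.

Two further questions seem natural. The first is whether, for uniform margins, $\rho$ can be chosen independently of $\varepsilon$. Every weak correlation matrix, singular or not, would then be a Spearman's rho matrix; Corollary 4.3 gives this up to a shrinkage of $o(s)$. The second is which tail conditions can replace the boundedness of the margins.
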